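\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\la{\lambda}
\def\R{\mathbb{R}}
\def\Om{\Omega}
\def\eps{\varepsilon}
\def\E{\mathcal{E}}
\def\G{\mathcal{G}}
\def\W{\mathcal{W}}

\title[Non-convex minimizers of combinations of low eigenvalues]{Convex combinations of low eigenvalues,\\ loss of convexity and high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the open sets of $\R^N$ of given measure that minimize $t\la_1+(1-t)\la_2$, where $\la_1,\la_2$ are the lowest Dirichlet eigenvalues. Mazzoleni and Zucco showed that these sets are not convex when $t$ is below a threshold depending on $N$, which in the plane they bounded from below by about $10^{-14}$. We prove non-convexity for all $t\le 2/3$ when $N$ is large, so that the threshold can be taken independent of the dimension. In the plane we prove it for all $t\le 2/5$, and for all $t\le 0.51$ among sets with two orthogonal axes of symmetry. The last value exceeds the critical value $1/2$ expected from numerical experiments.

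The proofs use a gradient bound at the endpoints of the nodal line and, in high dimension, a reduction to a logarithmic Schr\"odinger system on the real line.
\end{abstract}

\maketitle

\noindent\textbf{Keywords:} Dirichlet eigenvalues, shape optimization, convexity, optimal potentials.

\smallskip
\noindent\textbf{Mathematics Subject Classification:} 49Q10, 49R05, 35P15, 35R35.

\section{Introduction}

Existence and regularity of optimal sets are by now understood for many spectral functionals (see \cite{H,KL} and the references therein). Much less is known about what these sets look like, even when only the first two eigenvalues $\la_1\le\la_2$ of the Dirichlet Laplacian are involved. Among open sets $\Om\subset\R^N$ of unit measure, $\la_1$ is smallest on the ball $B$, by the \emph{Faber--Krahn inequality}. The second eigenvalue obeys the \emph{Krahn--Szeg\H o inequality}
\begin{equation}\label{KS}
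\la_2(\Om)\ge 2^{2/N}\la_1(B),
\end{equation}
with equality for two disjoint equal balls. Following Wolf and Keller \cite{WK}, one interpolates between the two problems by setting, for $t\in(0,1)$,
\[
F_t(\Om):=t\la_1(\Om)+(1-t)\la_2(\Om)
\]
and considering
\begin{equation}\label{P}
\min\big\{F_t(\Om)\;:\;\Om\subset\R^N \text{ open},\ |\Om|=1\big\}.
\end{equation}
Minimizers exist, and they are bounded and connected (see \cite[Theorem 1.1]{MZ}). Open Problem 21 in Henrot's book \cite{H} asks at which $t$ they stop being convex. In the plane the expected answer, reported in \cite{MZ} on the basis of the computations of Osting and Kao \cite{OK}, is $t=1/2$.

To our knowledge, the best result so far is that of Mazzoleni and Zucco \cite[Theorem 1.2]{MZ}: for each $N\ge2$ there is $T_N>0$ such that no minimizer is convex when $t<T_N$. In the plane they prove that one can take $T_2\approx1.192\cdot10^{-14}$. If the numerically computed minimum of $\la_2$ among convex sets is granted, their method gives $T_2\approx0.083$. No bound uniform in $N$ is given there.

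Our first result shows that in high dimension convexity fails well beyond $t=1/2$.

\begin{theorem}\label{teo.high}
There exist $N_0\in\mathbb N$ and $T>2/3$ such that, for all $N\ge N_0$ and all $t\in(0,T]$, no minimizer of \eqref{P} is convex.
\end{theorem}

Applying \cite[Theorem 1.2]{MZ} in the finitely many remaining dimensions, we obtain the following.

\begin{corollary}
There is an absolute constant $T_*>0$ such that, for all $N\ge2$ and all $t\in(0,T_*)$, no minimizer of \eqref{P} is convex.
\end{corollary}

The proof has three parts. The reflection method of Lopes \cite{L} and Mari\c s \cite{Ma} shows that a convex minimizer is radial in all but seven variables. As $N\to\infty$, its profile then produces a convex potential that minimizes a Schr\"odinger version of \eqref{P}. Finally, we show that such a potential is harmonic-oscillator in all directions but one, and we analyze the resulting ordinary differential equation. Replacing a convex domain by a Schr\"odinger operator is an idea used by Jerison \cite{J} for thin domains. For $t=1$ our limit problem is the dual form of the logarithmic Sobolev inequality (see \cite{F}, and \cite{DFLP} for versions with several eigenvalues).

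\smallskip
Our second result concerns the plane.

\begin{theorem}\label{teo.plane}
Let $N=2$.
\begin{itemize}
\item[i)] If $t\in(0,2/5]$, no minimizer of \eqref{P} is convex.
\item[ii)] If $t\in(0,0.51]$, there is no convex minimizer of \eqref{P} having a second eigenfunction that is odd with respect to a line. In particular, there is no convex minimizer with two orthogonal axes of symmetry.
\end{itemize}
\end{theorem}

Thus $1/2$ can be the planar critical value only if the minimizers break this symmetry. We have not been able to remove the symmetry assumption for $t>2/5$, and we do not determine the exact critical value in any dimension.

Unlike \cite{MZ}, we use no quantitative form of \eqref{KS}. We evaluate the optimality condition at a point where the nodal line meets the boundary, as Henrot and Oudet \cite{HO} did for the minimization of $\la_2$ among convex sets. At such a point the first eigenfunction must satisfy the condition alone, and convexity does not allow its gradient to be so large.

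\smallskip
Section~\ref{sec.grad} contains the gradient bounds. Theorem~\ref{teo.plane} is proved in Section~\ref{sec.plane}, and Theorem~\ref{teo.high} in Section~\ref{sec.high}, which can be read independently. Section~\ref{sec.rem} discusses what remains open. In Appendix~\ref{app} we construct a planar competitor.

\smallskip
\noindent\textbf{Notation.} We write $u_1\ge0$ and $u_2$ for $L^2$-orthonormal first and second eigenfunctions, extended by zero outside $\Om$, and $\nu$ for the outer normal. The first positive zero of the Bessel function $J_\alpha$ is $j_\alpha$. We put $t_1:=t$ and $t_2:=1-t$. The positive constants $c,C$ may change from line to line and never depend on $N$.

\section{Isoperimetric inequalities for the boundary gradient}\label{sec.grad}

In this section $\Om\subset\R^2$ is a bounded convex open set with smooth boundary. Both estimates are mean value inequalities, based on the fact that
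\begin{equation}\label{sub}
\Delta u_1+\la_1u_1\ \text{ is a nonnegative measure on $\R^2$, carried by $\partial\Om$.}
\end{equation}
The first combines Chiti's $L^\infty$ bound \cite{C} with the half-plane weight of Payne and Weinberger \cite{PW}; see also \cite{HH}. We include a short direct proof.

\begin{lemma}\label{lem.half}
Let $\kappa:=\pi j_1^2J_0(j_1)^2>7.48$. For every $p\in\partial\Om$,
\[
\kappa\,|\nabla u_1(p)|^2\le\la_1^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $p=0$ and $\Om\subset\{y>0\}$. Let $b:=|\nabla u_1(p)|$ and, in polar coordinates,
\[
a(r):=\frac2\pi\int_0^\pi u_1\sin\vartheta\,d\vartheta,\qquad J(r):=J_1(\sqrt{\la_1}\,r).
\]
The function $a$ is Lipschitz and $a(r)=br+o(r)$ as $r\to0$. Testing \eqref{sub} with $\chi(r)\sin\vartheta$, where $\chi\ge0$, gives $(ra')'+(\la_1r-1/r)a\ge0$ in the sense of distributions. Hence $r(a'J-aJ')$ is nondecreasing on $(0,j_1/\sqrt{\la_1})$, and it vanishes at $0$. So $a/J$ is nondecreasing and $a\ge 2bJ/\sqrt{\la_1}$ on that interval. By Bessel's inequality,
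\[
1\ge\frac\pi2\int_0^\infty a^2r\,dr\ge\frac{2\pi b^2}{\la_1^2}\int_0^{j_1}J_1(s)^2s\,ds=\frac{\kappa b^2}{\la_1^2}.\qedhere
\]
\end{proof}

The constant $\kappa$ is that of a half-disc at its centre. In the next estimate the model set is a rectangle.

\begin{lemma}\label{lem.strip}
Let $\Om$ be symmetric about the $y$-axis, and let this axis meet $\partial\Om$ at $p=(0,0)$ and $q=(0,w)$, with $w>0$. If $|\nabla u_1(p)|=|\nabla u_1(q)|=b$, then, with $\beta:=\pi^2/w^2$,
\[
b^4\le\frac{16}{\pi^4}\,\beta^3(\la_1-\beta).
\]
\end{lemma}

\begin{proof}
The tangents at $p$ and $q$ are horizontal, so $\Om\subset\{0<y<w\}$ and $\la_1>\beta$. Let $\varphi(y):=\sin(\sqrt\beta\, y)$. We first show that
\begin{equation}\label{axis}
u_1(0,y)\ge b\,\varphi(y)/\sqrt\beta\qquad\text{for }0<y<w.
\end{equation}
For $\eps>0$ put $\varphi_\eps(y):=\sin\frac{\pi(y+\eps)}{w+2\eps}$ and $Z:=\varphi_\eps\,\partial_y(u_1/\varphi_\eps)\in C^\infty(\overline\Om)$. Then
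\[
-\Delta Z-2(\log\varphi_\eps)''Z=\la_1Z\ \text{ in }\Om,\qquad Z=-|\nabla u_1|\,\nu_y\ \text{ on }\partial\Om .
\]
Every component of $\{Z\neq0\}\subset\overline\Om$ meets $\partial\Om$. Otherwise, since $(\log\varphi_\eps)''<0$, the restriction of $Z$ to it would be an element of $H^1_0(\Om)$ with Rayleigh quotient below $\la_1$. By convexity $\{\nu_y<0\}$ and $\{\nu_y>0\}$ are arcs. Hence $\{Z>0\}$ and $\{Z<0\}$ are connected, and they contain $p$ and $q$ respectively.

Suppose that $Z(0,y_1)<0<Z(0,y_2)$ with $y_1<y_2$. There would be disjoint paths from $(0,y_1)$ to $q$ and from $(0,y_2)$ to $p$. As $Z$ is even in $x$, we could take them in $\overline\Om\cap\{x\ge0\}$, where they must cross. So no such $y_1,y_2$ exist, that is, $u_1(0,\cdot)/\varphi_\eps$ is quasi-concave. The same holds for its limit $u_1(0,\cdot)/\varphi$, which tends to $b/\sqrt\beta$ at both endpoints. This proves \eqref{axis}.

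Now let $f(x):=\int_0^wu_1\varphi\,dy$ and $k:=\sqrt{\la_1-\beta}$. The function $f$ is even, $f''+k^2f\ge0$ by \eqref{sub}, and $f(0)\ge bw/(2\sqrt\beta)$ by \eqref{axis}. The Wronskian argument of Lemma~\ref{lem.half} gives $f(x)\ge f(0)\cos kx$ for $|x|\le\pi/(2k)$. Therefore
\[
1\ge\frac2w\int_\R f^2\ge\frac2w\cdot\frac{b^2w^2}{4\beta}\cdot\frac{\pi}{2k}=\frac{\pi^2b^2}{4\beta^{3/2}k}.\qedhere
\]
\end{proof}

\section{Convex combinations in the plane}\label{sec.plane}

In this section $N=2$, $\Om$ is a convex minimizer of \eqref{P}, and $F:=F_t(\Om)$.

\subsection{Necessary conditions}
We use two known results. By Kriventsov and Lin \cite[Theorem 1.1 and Remark 1.3]{KL}, planar minimizers of a linear combination of $\la_1,\dots,\la_k$ with positive coefficients, under an area constraint, have analytic boundary. By Melas \cite{Me}, the nodal line of any second eigenfunction of a smooth bounded convex planar set meets the boundary.

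Condition \eqref{EL} below appears in \cite{MZ}. We recall a derivation that does not need $\la_2$ to be simple.

\begin{lemma}
For every choice of $u_2$,
\begin{gather}
t|\nabla u_1|^2+(1-t)|\nabla u_2|^2=F\quad\text{on }\partial\Om,\label{EL}\\
t\int_\Om(\partial_yu_1)^2+(1-t)\int_\Om(\partial_yu_2)^2=\frac F2.\label{iso}
\end{gather}
Moreover,
\begin{equation}\label{key}
7.48\,F\le t\la_1^2 .
\end{equation}
\end{lemma}

\begin{proof}
Given a smooth vector field $\xi$, transplant $u_1,u_2$ to $\Om_\eps:=(\mathrm{Id}+\eps\xi)(\Om)$. The Ritz values $r_1(\eps)\le r_2(\eps)$ of their span bound $\la_1(\Om_\eps),\la_2(\Om_\eps)$ from above, with equality at $\eps=0$. Since $\la_1<\la_2$, they are differentiable at $0$, and Hadamard's computation gives $r_i'(0)=-\int_{\partial\Om}|\nabla u_i|^2\xi\cdot\nu$. The function $|\Om_\eps|\sum_it_ir_i(\eps)$ is minimal at $\eps=0$, which yields \eqref{EL}.

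Multiplying \eqref{EL} by $y\nu_y$ and using Rellich's identity $\int_{\partial\Om}|\nabla u_i|^2y\nu_y=2\int_\Om(\partial_yu_i)^2$, we get \eqref{iso}. Finally, $\nabla u_2(p)=0$ at a point $p$ where the nodal line meets $\partial\Om$. Thus $|\nabla u_1(p)|^2=F/t$, and \eqref{key} follows from Lemma~\ref{lem.half}.
\end{proof}

The competitor of Appendix~\ref{app} gives the further condition
\begin{equation}\label{upper}
F\le 21.05\,t+38.46\,(1-t)=38.46-17.41\,t .
\end{equation}

\subsection{Loss of convexity}

\begin{proof}[Proof of Theorem~\ref{teo.plane} i)]
Recall that $2\la_1(B)=2\pi j_0^2\in(36.33,36.34)$. Comparison with two equal discs gives $\la_1\le F\le36.34$, so \eqref{key} forces $t\ge7.48/36.34>1/5$.

Let $s:=t\la_1$. By \eqref{KS} we have $F\ge s+36.33(1-t)$. Hence \eqref{key} and \eqref{upper} give
\[
1\ge 7.48\,t\ \frac{s+36.33(1-t)}{s^2},\qquad s\le2.13+18.92\,t .
\]
The fraction decreases in $s$, and so
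\[
(2.13+18.92\,t)^2-7.48\,t\,(38.46-17.41\,t)\ge0 .
\]
The left-hand side is convex in $t$. It is less than $-17$ at $t=1/5$ and less than $-0.18$ at $t=2/5$. Therefore $t>2/5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo.plane} ii)]
Let $u_2$ be odd in $x$. Then $\Om$ is symmetric about the $y$-axis, and $\nabla u_2$ vanishes at the two boundary points on this axis. By \eqref{EL}, Lemma~\ref{lem.strip} applies with $b^2=F/t$. Put $Y_i:=\int(\partial_yu_i)^2$. Since $\Om$ lies in a horizontal strip of width $w$, we have $Y_1\ge\beta$.

Let $u^\sharp$ be the Steiner symmetrization of $|u_2|\mathbf 1_{\{x>0\}}$ about the $y$-axis. This operation increases the $L^2$ norm of neither partial derivative. Hence $g(x,y):=u^\sharp(x/2,y)$ belongs to $H^1_0(\Om)$, has unit $L^2$ norm, and satisfies
\[
\la_1\le\int|\nabla g|^2\le\frac14\int(\partial_xu_2)^2+Y_2=\frac14\la_2+\frac34Y_2 .
\]
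Multiply by $4(1-t)$. Using $(1-t)\la_2=F-t\la_1$, and $(1-t)Y_2\le F/2-t\beta$ from \eqref{iso}, we obtain
\[
(4-3t)(\la_1-\beta)\le\tfrac52F-4\beta .
\]
The function $\beta\mapsto\beta^3(\frac52F-4\beta)$ is largest at $\beta=\frac{15}{32}F$. Lemma~\ref{lem.strip} therefore gives
\[
(4-3t)\frac{F^2}{t^2}\le\frac{10}{\pi^4}\Big(\frac{15}{32}\Big)^3F^4,\qquad\text{whence}\qquad (tF)^2\ge94.5\,(4-3t).
\]
For $t\le0.51$ the right-hand side exceeds $233$, while $(tF)^2<228$ by \eqref{upper}. This is a contradiction.

If $\Om$ is symmetric about both coordinate axes, we can choose $u_2$ even or odd in each variable. Were it even in both, its two nodal domains would be centrally symmetric and one would surround the other, against Melas' theorem. So $u_2$ is odd in one variable, and the previous argument applies.
\end{proof}

\section{Convex combinations in high dimension}\label{sec.high}

We write $N=7+n$, with $n\geq2$, and denote the points of $\R^N$ by $(x,z)\in\R^7\times\R^n$.

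\subsection{Partial symmetry}
The following lemma adapts the argument of \cite{L,Ma}.

\begin{lemma}\label{lem.sym}
Let $\Om$ be a convex minimizer of \eqref{P}. After a rotation, $\Om$, $u_1$ and $u_2$ are invariant under all orthogonal transformations of $z$.
\end{lemma}

\begin{proof}
Call a unit vector $e$ \emph{balanced} if each of the seven functions $\mathbf 1_\Om$, $u_iu_j$, $\nabla u_i\cdot\nabla u_j$ ($1\le i\le j\le2$) has the same integral on the two sides of $e^\perp$. Let $S$ be the reflection across $e^\perp$, for a balanced $e$. We claim that $S$ preserves $\Om$, $u_1$ and $u_2$.

Let $\Om',u_1',u_2'$ be obtained by keeping one side and extending evenly. The measure and all the $L^2$ and Dirichlet scalar products are unchanged, so $\la_i(\Om')\le\la_i(\Om)$ for $i=1,2$. By minimality equality holds. Thus $u_1'$ is a first eigenfunction of $\Om'$, and by analyticity $u_1=u_1'=u_1\circ S$ on the nonempty convex set $\Om\cap S\Om$. The function $u_1$ is continuous on $\R^N$ and positive exactly on $\Om$. Hence $\Om\cap S\Om$ has no boundary point in $\Om$, that is, $\Om=S\Om=\Om'$. Then $u_2'$ is a second eigenfunction of $\Om$, and $u_2=u_2'$ by analyticity. This proves the claim.

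By the Borsuk--Ulam theorem, every subspace of dimension at least $8$ contains a balanced vector. We can therefore choose $n$ orthogonal balanced vectors, and we take their span as the $z$-space. By the claim, the seven functions are invariant under $z\mapsto-z$. So every unit vector of the $z$-space is balanced, and the corresponding reflections generate $O(n)$.
\end{proof}

\subsection{The limit problem}
Let $\W$ be the class of measurable $W:\R^7\to\R\cup\{+\infty\}$ such that $\omega_W:=\{W<+\infty\}$ is open and nonempty, $W$ is locally bounded on $\omega_W$, and $W\ge c|x|-C$ for some $c,C>0$. Let $\mu_i(W)$ be the Dirichlet eigenvalues of $-\Delta+W$ on $\omega_W$, and set
\[
\G_t(W):=t\mu_1(W)+(1-t)\mu_2(W)+\log\int_{\R^7}e^{-W}.
\]
Adding a constant to $W$ does not change $\G_t(W)$.

\begin{prop}\label{prop.limit}
Suppose that, along a sequence $n\to\infty$, problem \eqref{P} in dimension $7+n$ has a convex minimizer for a parameter $t^{(n)}\to t\in[0,1)$. Then $\G_t$ has a convex minimizer in $\W$.
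\end{prop}

\begin{proof}
By scaling, a dilate $\Om_n$ of the given minimizer minimizes $F_{t^{(n)}}(\Om)+\log|\Om|$ among all open sets of finite measure, and $F_{t^{(n)}}(\Om_n)=N/2$.

Let $k_n<l_n$ be the first two positive zeros of $J_{n/2-1}$, so that $k_n^2,l_n^2$ are the first two radial eigenvalues of the unit ball of $\R^n$. The classical asymptotics for large order \cite[\S10.21(vii)]{DLMF} give
\begin{equation}\label{zeros}
k_n=n/2+O(n^{1/3}),\qquad l_n-k_n\ge c\,n^{1/3}.
\end{equation}
Let $\varphi_R$ be the normalized first eigenfunction of $\{|z|<R\}$. To a potential $W>-n/2$ we associate the set
\[
\Om[W]:=\{(x,z):x\in\omega_W,\ |z|<R(x)\},\qquad\text{where}\quad \frac{k_n^2}{R(x)^2}=\frac n2+W(x).
\]
Its measure is $b_n\int(1+2W/n)^{-n/2}$, with $b_n$ depending only on $n$. Put
\[
I_n:=F_{t^{(n)}}(\Om_n)-\frac n2+\log\frac{|\Om_n|}{b_n}.
\]

\smallskip
\emph{i) For every $W\in\W$ we have $\limsup I_n\le\G_t(W)$.}

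Fix almost optimal test functions in $C^\infty_c(\omega_W)$, restrict $W$ to a neighbourhood of their supports, and mollify. In this way we may assume that $\omega_W$ is bounded and that $W$ agrees on it with a smooth function on $\R^7$. Then $|\Om[W]|/b_n\to\int e^{-W}$. The map $f\mapsto u:=f(x)\varphi_{R(x)}(z)$ sends $C_c^\infty(\omega_W)$ into $H_0^1(\Om[W])$ and preserves the $L^2$ norm. Moreover,
\[
\int|\nabla u|^2=\int|\nabla f|^2+\Big(\frac n2+W+\delta_n\frac{|\nabla W|^2}{(n+2W)^2}\Big)f^2,
\]
where, by \eqref{zeros},
\[
\delta_n:=\big\|z\cdot\nabla\varphi_1+\tfrac n2\varphi_1\big\|_2^2=\|z\cdot\nabla\varphi_1\|_2^2-\frac{n^2}4\le k_n^2-\frac{n^2}4=o(n^2).
\]
Hence $\la_i(\Om[W])\le n/2+\mu_i(W)+o(1)$, and the claim follows from the minimality of $\Om_n$.

\smallskip
\emph{ii) The profiles of the sets $\Om_n$ are compact.}

By Lemma~\ref{lem.sym}, $\Om_n=\Om[V_n]$ for some $V_n$. The function $V_n$ is convex because $R$ is concave. Since $(1+2V_n/n)^{-n/2}\ge e^{-V_n}$, step i) gives $\int e^{-V_n}\le C$.

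For $u\in H^1_0(\Om_n)$ put $\E(u):=\int|\nabla u|^2-\frac n2u^2$ and $g_u(x):=\|u(x,\cdot)\|_{L^2}$. The Poincar\'e inequality on each slice gives
\begin{equation}\label{slice}
\int|\nabla_xu|^2+\int V_n\,g_u^2\le\E(u).
\end{equation}
Let $m_n:=\inf V_n$. Then $m_n\le\E(u_1)\le7/2$. With $s:=8-2m_n\ge1$ and $g:=g_{u_1}$, we get $\int|\nabla g|^2+(V_n-m_n)g^2\le s/2$. So the convex set $\{V_n\le m_n+s\}$ carries at least half of the mass of $g^2$. On the other hand, the integral of $g^2$ over any hyperplane is at most $\|g\|_2\|\nabla g\|_2\le\sqrt s$. Thus this set has width at least $1/(2\sqrt s)$ in every direction, and it contains a ball of radius $cs^{-1/2}$.

Contract this ball by the factor $1/s$ towards a point where $V_n\le m_n+1$. We obtain a ball of radius $cs^{-3/2}$ on which $V_n\le m_n+2$, and we translate its centre to the origin. It follows that $e^{-m_n}(8-2m_n)^{-21/2}\le C$, so $m_n$ is bounded.

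The convex sets $\{V_n\le m_n+3\}$ have bounded measure and contain a fixed ball, so they are uniformly bounded. By convexity, $V_n\ge c|x|-C$. By the selection theorem for convex functions, a subsequence of $V_n$ converges almost everywhere to a convex $V\in\W$.

\smallskip
\emph{iii) We have $\G_t(V)\le\limsup I_n$.}

Since $t^{(n)}\E(u_1)+(1-t^{(n)})\E(u_2)=7/2$ and $t<1$, we may assume that $\E(u_i)\to\ell_i\in\R$ for $i=1,2$. Let $R_0:=\sup R$. For $u\in\operatorname{span}(u_1,u_2)$ of unit norm put $f_u(x):=\int u(x,z)\varphi_{R_0}(z)\,dz$. Each $u(x,\cdot)$ is radial and vanishes outside the ball of radius $R_0$, so
\[
\E(u)\ge m_n+\Big(\frac n2+m_n\Big)\Big(\frac{l_n^2}{k_n^2}-1\Big)\Big(1-\int f_u^2\Big).
\]
The product of the first two brackets tends to $+\infty$ by \eqref{zeros}. Hence $\int f_u^2\to1$, uniformly in $u$. Also $|f_u|\le g_u$ and $\|\nabla f_u\|_2\le\|\nabla_xu\|_2$, so \eqref{slice} gives
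\[
\int|\nabla f_u|^2+(V_n-m_n)f_u^2\le\E(u)-m_n .
\]
Along a subsequence, $f_{u_1}$ and $f_{u_2}$ therefore converge strongly in $L^2$ and weakly in $H^1$ to orthonormal functions $f_1,f_2$. By Fatou's lemma, every $f=\alpha_1f_1+\alpha_2f_2$ satisfies
\[
\int|\nabla f|^2+Vf^2\le\alpha_1^2\ell_1+\alpha_2^2\ell_2 .
\]
In particular $f$ vanishes almost everywhere outside the convex set $\omega_V$, so $f\in H^1_0(\omega_V)$. We conclude that $\mu_i(V)\le\ell_i$. Fatou's lemma also gives $\int e^{-V}\le\liminf|\Om_n|/b_n$, and iii) follows. Together with i), it shows that $V$ minimizes $\G_t$.
\end{proof}

\subsection{Convex optimal potentials are one-dimensional}

\begin{prop}\label{prop.oned}
Suppose that $\G_t$ has a convex minimizer in $\W$ for some $t\in[0,1)$. Then $t>0$, and there is a smooth convex function $V$ on the real line such that the first two normalized eigenfunctions of $-d^2/dx^2+V$ satisfy
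\begin{equation}\label{system}
tf_1^2+(1-t)f_2^2=e^{-V}.
\end{equation}
\end{prop}

\begin{proof}
Let $V\in\W$ be the convex minimizer, normalized by $\int e^{-V}=1$, and let $H:=-\Delta+V$. Let $f_1,f_2$ be orthonormal first and second eigenfunctions. As $\omega_V$ is connected, $\mu_1<\mu_2$ and we may take $f_1>0$ in $\omega_V$.

\smallskip
\emph{i) The optimality condition.}

For $h\in C_c^\infty(\omega_V)$, testing with $\operatorname{span}(f_1,f_2)$ gives $\mu_i(V+\eps h)\le\mu_i+\eps\int hf_i^2+O(\eps^2)$. By minimality, \eqref{system} holds in $\omega_V$ for \emph{every} choice of $f_2$. Since $f_2$ vanishes somewhere in $\omega_V$, we get $t>0$.

\smallskip
\emph{ii) The potential is finite and smooth.}

Let $W:=\min\{V,|x|^2+2\log(1/\eps)\}$ for small $\eps>0$. Then $\int e^{-W}\le1+C\eps^2$ and $\mu_2(W)\le\mu_2$, so minimality gives $\mu_1(W)\ge\mu_1-C\eps^2$. Test this with $f_1+\eps\psi$, where $0\le\psi\in C_c^\infty(\R^7)$. We find
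\[
2\eps\int_{\omega_V}\big(\nabla f_1\cdot\nabla\psi+(V-\mu_1)f_1\psi\big)\ge-C\eps^2\log(1/\eps),
\]
so the integral is nonnegative. By \eqref{system}, $f_1$ is bounded and $V\le-\log(tf_1^2)$. Hence $\Delta f_1\le\Psi(f_1)$ in the sense of distributions on $\R^7$, where $\Psi(s):=2s\log(K/s)$. We take $K$ so large that $\Psi$ is increasing on the range of $f_1$.

We conclude as in V\'azquez's maximum principle \cite{V}. If $\omega_V\ne\R^7$, we may assume that $\omega_V\subset\{x_1>0\}$. Write $x=(x_1,x')$, and let $a(x_1)$ be the average of $f_1(x_1,\cdot)$ with respect to the weight $\phi:=e^{-\sqrt{1+|x'|^2}}$. Since $|\Delta\phi|\le C\phi$ and $\Psi$ is concave, we have $a''\le\Psi(a)$ after enlarging $K$. As $a=0$ on $(-\infty,0]$, this gives $a(s)\le s\int_0^s\Psi(a)$ for $s>0$. The function $1/\Psi$ is not integrable at $0$, so Osgood's lemma yields $a\equiv0$, which is absurd. Thus $\omega_V=\R^7$, and $V$ is smooth by \eqref{system} and elliptic regularity.

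\smallskip
\emph{iii) The potential is quadratic in six directions.}

For $e\in\R^7$ put $g_i:=\partial_ef_i+(x\cdot e)f_i$ and $h:=\partial_eV-2x\cdot e$. By \eqref{system}, the $f_i$ decay exponentially and $\int|\nabla V|^2e^{-V}\le4\sum_it_i\int|\nabla f_i|^2$. So $g_i$ and $hf_i$ belong to $L^2$. Differentiating the eigenvalue equations and \eqref{system}, we get
\[
(H-\mu_i+2)g_i=-hf_i,\qquad\sum_it_if_ig_i=-\tfrac12he^{-V}.
\]
The operator $H$ is essentially self-adjoint on $C_c^\infty(\R^7)$, so $g_i$ lies in its domain. Consequently
\begin{equation}\label{comm}
\sum_it_i\big\langle(H-\mu_i+2)g_i,(H-\mu_i)g_i\big\rangle=\sum_it_i\langle hf_i,hf_i+2g_i\rangle=0 .
\end{equation}
The condition $\langle g_2,f_1\rangle=0$ is linear in $e$, so it holds on a subspace of dimension six. For $e$ in this subspace, both terms on the left of \eqref{comm} are nonnegative by the spectral theorem, and so both vanish. Then $g_1$ is a multiple of $f_1$, and $h$ is constant. After a rigid motion,
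\[
V(x)=V_1(x_1)+|x'|^2,
\]
with $V_1$ smooth and convex.

It follows that $e^{-V}/f_1^2$ depends only on $x_1$. If the first spectral gap of $-d^2/dx_1^2+V_1$ were at least $2$, then $\sqrt2\,x_2f_1$ would be an admissible choice of $f_2$. Step i) would then give $e^{-V}/f_1^2=t+2(1-t)x_2^2$, a contradiction. Hence $f_1$ and $f_2$ are the first two eigenfunctions for $V_1$, multiplied by the same Gaussian in $x'$. Integrating \eqref{system} in $x'$ proves the statement for $V_1$ plus a constant.
\end{proof}

\subsection{The system on the line}

\begin{prop}\label{prop.ode}
If $t\in(0,1)$ and a smooth convex $V:\R\to\R$ satisfies \eqref{system}, then $t>2/3$.
\end{prop}

\begin{proof}
Put $U_i:=\sqrt{t_i}f_i$ and
\[
\rho:=e^{-V}=U_1^2+U_2^2,\qquad\gamma:=\mu_2-\mu_1,\qquad v:=\frac{U_2}{U_1},\qquad\tau:=1+v^2,\qquad y:=v'.
\]
After a translation, a reflection and changes of sign, we may assume that $U_1>0$, that $U_2$ has the sign of $x$, and that $V'(0)\ge0$. The Wronskian identity and the ground state representation read
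\begin{equation}\label{wr}
\frac{\rho y}{\tau}=U_1^2y=\gamma\int_x^\infty\frac{\rho v}{\tau}>0,\qquad \int_\R U_1^2y^2=\gamma(1-t).
\end{equation}
We shall prove that $\gamma>1$ and $y^2\le1/2$. The second identity then gives $1-t<t/2$, which is the claim.

\smallskip
\emph{i) A differential equation for $y$.}

The function $\sum_i\big(U_i'^2+(\mu_i-V)U_i^2\big)-\rho$ is integrable and has derivative $-V'\rho-\rho'=0$, so it vanishes. Hence $\rho''=4\sum_iU_i'^2-2\rho$. With $\theta:=\arctan v$ we have $\sum_iU_i'^2=\rho'^2/(4\rho)+\rho\theta'^2$, and therefore
\begin{equation}\label{V2}
V''=2-4\theta'^2=2-4y^2/\tau^2 .
\end{equation}
Convexity gives $0<\theta'\le1/\sqrt2$. In particular, $y^2\le1/2$ at the origin.

Since $\theta$ is bounded, \eqref{V2} also gives $V'=2x+O(1)$. So $\int_x^\infty\rho$ is comparable to $\rho(x)/x$ for large $x$. If $v$ were bounded above, \eqref{wr} would give $v'\ge c/x$, which is absurd. Using $v/\tau\le\tau^{-1/2}$ in \eqref{wr}, we also get $y\le C\sqrt\tau/x$. The same arguments apply at $-\infty$. Thus $v$ is a diffeomorphism of $\R$, and
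\begin{equation}\label{sublinear}
y/v\to0\qquad\text{as }v\to+\infty .
\end{equation}

From now on $v$ is the independent variable, and dots denote $d/dv$. By \eqref{wr},
\begin{equation}\label{logW}
\frac d{dv}\log\frac{\rho y}\tau=-\frac{\gamma v}{y^2},\qquad\text{that is,}\qquad V'=\dot y+\frac{\gamma v}y-\frac{2vy}\tau .
\end{equation}
In particular $\dot y(0)\ge0$. Differentiating once more and using \eqref{V2}, we find
\begin{equation}\label{ode}
\ddot y=\frac2y-\eta\Big(\frac\gamma{y^2}+\frac2\tau\Big),\qquad\text{where }\ \eta:=y-v\dot y .
\end{equation}

\smallskip
\emph{ii) We have $\gamma\eta>y$ for $v\ge0$. In particular, $\gamma>1$.}

Let $X:=\rho y\eta/\tau^2$ and $Y:=(\rho y/\tau)^2$. From \eqref{logW}, \eqref{ode} and $\dot\eta=-v\ddot y$, we get
\[
\dot X=-2\rho v/\tau^2,\qquad\dot Y=\gamma\rho\dot X .
\]
If $X$ were negative at some $v\geq0$, it would stay negative afterwards. Then $y/v$ would eventually increase, against \eqref{sublinear}. So $X\ge0$ on $[0,\infty)$. On this half-line $\rho$ is nonincreasing and tends to $0$, and $Y\to0$ by \eqref{wr}. Hence
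\[
Y(v)=\gamma\int_v^\infty\rho\,(-\dot X)<\gamma\rho(v)X(v),
\]
which is $y<\gamma\eta$. At $v=0$ we have $\eta=y$, so $\gamma>1$.

\smallskip
\emph{iii) The function $y$ is even.}

The function $\bar y(v):=y(-v)$ also solves \eqref{ode}, so it suffices to exclude $\dot y(0)>0$. In that case $d:=y-\bar y$ has $d(0)=0$ and $\dot d(0)>0$. With $\zeta:=v\dot d-d$, equation \eqref{ode} gives
\[
\ddot d=\Big(\frac2y-\frac{\gamma\eta}{y^2}\Big)-\Big(\frac2{\bar y}-\frac{\gamma\eta}{\bar y^2}\Big)+\zeta\Big(\frac\gamma{\bar y^2}+\frac2\tau\Big).
\]
By step ii), the map $s\mapsto2/s-\gamma\eta/s^2$ is increasing on $(0,y]$. So, as long as $d>0$,
\[
\dot\zeta=v\ddot d\ge v\Big(\frac\gamma{\bar y^2}+\frac2\tau\Big)\zeta .
\]
Since $\zeta(0)=0$, we get $\zeta\ge0$, that is, $d/v$ is nondecreasing. Hence $y>d\ge\dot d(0)\,v$ for all $v>0$, against \eqref{sublinear}.

\smallskip
\emph{iv) The function $y$ is largest at the origin.}

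Differentiating \eqref{ode} gives
\[
\dddot y=v\ddot y\Big(\frac\gamma{y^2}+\frac2\tau\Big)+\frac{2\dot y}{y^3}(\gamma\eta-y)+\frac{4v\eta}{\tau^2}.
\]
Suppose that $\dot y>0$ somewhere in $(0,\infty)$. As $\dot y(0)=0$, there is a point of $(0,\infty)$ where both $\dot y$ and $\ddot y$ are positive. By step ii), $\dddot y>0$ as long as this remains true, so it remains true forever. Then $y$ grows at least linearly, against \eqref{sublinear}. Therefore $y^2\le y(0)^2\le1/2$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo.high}]
If the statement were false, there would be convex minimizers along a sequence of dimensions tending to infinity, with parameters converging to some $t\in[0,2/3]$. Propositions~\ref{prop.limit}, \ref{prop.oned} and~\ref{prop.ode} give $t>2/3$, a contradiction.
\end{proof}

\section{Remarks on the critical value}\label{sec.rem}

The dimension $N_0$ comes from a compactness argument, so neither $N_0$ nor $T_*$ is explicit. For $3\le N<N_0$ we do not improve on \cite{MZ}.

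In the plane, the range $2/5<t\le0.51$ is reduced to a question of symmetry. Step iii) in the proof of Proposition~\ref{prop.ode} establishes the corresponding symmetry for the limit problem, which suggests the following statement.

\begin{conjecture}
Every convex planar minimizer of \eqref{P} has a second eigenfunction that is odd with respect to a line.
\end{conjecture}

By Theorem~\ref{teo.plane} ii), this would imply that no planar minimizer is convex for $t\le0.51$. In particular, no planar minimizer of $\la_1+\la_2$ would be convex, as we have proved in all large dimensions.

\appendix
\section{An explicit competitor in the plane}\label{app}

We prove \eqref{upper} by exhibiting a set of unit area with $\la_1<21.05$ and $\la_2<38.46$. For $|x|<1$ put
\begin{gather*}
r:=1-x^2,\qquad h:=\sqrt r\,(4-r^3),\qquad \phi(s):=(1-s^2)(7-2s^2),\\
f_1:=r(4-r^3)(3+2r-2r^2+4r^3),\qquad f_2:=x\,r(4-r^3)(2+3r-3r^2+5r^3).
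\end{gather*}
The set $D:=\{|x|<1,\ |y|<h(x)\}$ has area $221\pi/64$, and the functions $w_i:=f_i(x)\,\phi(y/h(x))$ belong to $H^1_0(D)$. Integrating in $y$ gives
\[
X_i:=\frac{\int(\partial_xw_i)^2}{\int w_i^2}=\frac{P_i+\frac{3897}{3796}\,Q_i}{M_i},\qquad
Y_i:=\frac{\int(\partial_yw_i)^2}{\int w_i^2}=\frac{4689}{1898}\,\frac{L_i}{M_i}.
\]
Here $M_i,L_i,P_i,Q_i$ are $2/\pi$ times the integrals over $(-1,1)$ of
\[
hf_i^2,\qquad\frac{f_i^2}h,\qquad h\Big(f_i'+\frac{h'f_i}{2h}\Big)^2,\qquad\frac{h'^2f_i^2}{h},
\]
respectively. Each integrand is $\sqrt r$ times a polynomial in $r$, and
\[
\frac2\pi\int_{-1}^1r^{k+1/2}\,dx=\prod_{j=1}^k\frac{2j+1}{2j+2}.
\]
So the eight quantities are explicit rational numbers. Their rounded values are
\[
\begin{array}{c|cccc}
i&M_i&L_i&P_i&Q_i\\\hline
1&784.646&85.4791&2044.69&121.949\\
2&73.6507&8.38008&753.313&45.4557
\end{array}
\]
Hence $X_1<2.766$, $Y_1<0.2692$, $X_2<10.862$ and $Y_2<0.2811$.

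Stretch $D$ by the factor $21/4$ in the $x$-direction and rescale it to unit area. The Rayleigh quotients of the transplanted functions are
\[
\frac{221\pi}{64}\Big(\frac4{21}X_i+\frac{21}4Y_i\Big),
\]
which are less than $21.05$ for $i=1$ and less than $38.46$ for $i=2$. The two functions have opposite parity in $x$, so they are orthogonal both in $L^2$ and in energy. The min-max principle gives the required bounds.

\begin{thebibliography}{99}

\bibitem{C} G. Chiti, \emph{An isoperimetric inequality for the eigenfunctions of linear second order elliptic operators}, Boll. Un. Mat. Ital. A (6) \textbf{1} (1982), 145--151.

\bibitem{DFLP} J. Dolbeault, P. Felmer, M. Loss, E. Paturel, \emph{Lieb--Thirring type inequalities and Gagliardo--Nirenberg inequalities for systems}, J. Funct. Anal. \textbf{238} (2006), 193--220.

\bibitem{F} R. L. Frank, \emph{Minimizing Schr\"odinger eigenvalues for confining potentials}, arXiv:2407.15103.

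\bibitem{HH} A. Hasnaoui, L. Hermi, \emph{Isoperimetric inequalities for a wedge-like membrane}, Ann. Henri Poincar\'e \textbf{15} (2014), 369--406.

\bibitem{H} A. Henrot, \emph{Extremum Problems for Eigenvalues of Elliptic Operators}, Birkh\"auser, Basel, 2006.

\bibitem{HO} A. Henrot, E. Oudet, \emph{Minimizing the second eigenvalue of the Laplace operator with Dirichlet boundary conditions}, Arch. Ration. Mech. Anal. \textbf{169} (2003), 73--87.

\bibitem{J} D. Jerison, \emph{The diameter of the first nodal line of a convex domain}, Ann. of Math. \textbf{141} (1995), 1--33.

\bibitem{KL} D. Kriventsov, F. Lin, \emph{Regularity for shape optimizers: the nondegenerate case}, Comm. Pure Appl. Math. \textbf{71} (2018), 1535--1596; arXiv:1609.02624.

\bibitem{L} O. Lopes, \emph{Radial symmetry of minimizers for some translation and rotation invariant functionals}, J. Differential Equations \textbf{124} (1996), 378--388.

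\bibitem{Ma} M. Mari\c s, \emph{On the symmetry of minimizers}, Arch. Ration. Mech. Anal. \textbf{192} (2009), 311--330; arXiv:0712.3386.

\bibitem{MZ} D. Mazzoleni, D. Zucco, \emph{Convex combinations of low eigenvalues, Fraenkel asymmetries and attainable sets}, ESAIM Control Optim. Calc. Var. \textbf{23} (2017), 869--887; arXiv:1512.00993.

\bibitem{Me} A. D. Melas, \emph{On the nodal line of the second eigenfunction of the Laplacian in $\R^2$}, J. Differential Geom. \textbf{35} (1992), 255--263.

\bibitem{DLMF} F. W. J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{OK} B. Osting, C.-Y. Kao, \emph{Minimal convex combinations of sequential Laplace--Dirichlet eigenvalues}, SIAM J. Sci. Comput. \textbf{35} (2013), B731--B750.

\bibitem{PW} L. E. Payne, H. F. Weinberger, \emph{A Faber--Krahn inequality for wedge-like membranes}, J. Math. and Phys. \textbf{39} (1960), 182--188.

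\bibitem{V} J. L. V\'azquez, \emph{A strong maximum principle for some quasilinear elliptic equations}, Appl. Math. Optim. \textbf{12} (1984), 191--202.

\bibitem{WK} S. A. Wolf, J. B. Keller, \emph{Range of the first two eigenvalues of the Laplacian}, Proc. Roy. Soc. London Ser. A \textbf{447} (1994), 397--412.

\end{thebibliography}

\end{document}
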